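\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\tr}{\operatorname{tr}}

\title[Uniqueness and nonuniqueness of viscosity solutions]{Uniqueness and nonuniqueness of viscosity solutions of the $\sigma_k$-Yamabe-type Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li and Nguyen asked whether the $\sigma_k$-Yamabe problem in the negative cone has a unique Lipschitz viscosity solution. We show that the answer is no for all $5\le k\le n$: there is a closed $n$-manifold with negative definite Schouten tensor on which the solutions form a continuum. The $\sigma_k$-Loewner--Nirenberg problem on manifolds can also have a continuum of solutions in this range. For $k=2$, we prove a strong comparison principle and deduce that uniqueness holds for both problems on every compact Riemannian manifold.
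\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article concerns the uniqueness question for a fully nonlinear equation from conformal geometry. We begin with notation. Throughout, $(M,g)$ is a connected smooth Riemannian manifold of dimension $n\ge3$, with Schouten tensor
\[
A_g=\frac1{n-2}\Bigl(\mathrm{Ric}_g-\frac{\mathrm{Sc}_g}{2(n-1)}\,g\Bigr).
\]
We write $g_w=e^{2w}g$. The $k$-th elementary symmetric function is $\sigma_k$, the cone $\{\sigma_1>0,\dots,\sigma_k>0\}$ is $\Gamma_k^+$, and $\lambda(\cdot)$ lists eigenvalues. Given $0<R\in C^\infty(M)$, the $\sigma_k$-Yamabe-type problem in the negative cone is
\begin{equation}\label{Y}
\sigma_k\bigl(\lambda(-g_w^{-1}A_{g_w})\bigr)=R,\qquad \lambda(-g_w^{-1}A_{g_w})\in\Gamma_k^+.
\end{equation}
If $M$ is compact with nonempty smooth boundary, the $\sigma_k$-Loewner--Nirenberg problem is
\begin{equation}\label{LN}
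w\text{ solves \eqref{Y} in }M\setminus\partial M,\qquad w(x)\to\infty\text{ as }x\to\partial M.
\end{equation}
For $k\ge2$, problem \eqref{LN} may have no classical solution \cite{LN,LNX}, and both problems are studied in the following weak sense.

\begin{definition}[\cite{Li,LNW}]\label{def}
A continuous function $w$ is a viscosity subsolution of \eqref{Y} if, whenever $\varphi\in C^2$ touches $w$ from above at $x_0$, the vector $\lambda=\lambda(-g_\varphi^{-1}A_{g_\varphi})(x_0)$ lies in $\Gamma_k^+$ and $\sigma_k(\lambda)\ge R(x_0)$. It is a viscosity supersolution if, whenever $\varphi$ touches $w$ from below at $x_0$, either $\lambda\notin\Gamma_k^+$ or $\sigma_k(\lambda)\le R(x_0)$. A viscosity solution is a function with both properties.
\end{definition}

Let $M$ be closed and $\lambda(-g^{-1}A_g)\in\Gamma_k^+$. Using the estimates of Gursky and Viaclovsky \cite{GV}, Li and Nguyen \cite{LN} obtain a Lipschitz viscosity solution of \eqref{Y} with constant $R$, and they ask whether it is unique \cite[Section 1]{LN}. The corresponding question for \eqref{LN} is listed as open by Duncan and Nguyen \cite[Remark 1.3]{DN1}, \cite[Remark 1.8]{DN2}. The evidence has pointed to uniqueness: $C^2$ solutions on closed manifolds are unique by the maximum principle, and viscosity solutions of \eqref{LN} are unique on Euclidean domains \cite{GLN}.

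\subsection{Nonuniqueness for \texorpdfstring{$k\ge5$}{k>=5}}
Our first theorem answers both questions in the negative.

\begin{theorem}\label{nonunique}
Let $5\le k\le n$ and let $R>0$ be constant.
\begin{enumerate}
\item There is a closed smooth Riemannian $n$-manifold $(M,g)$, with $A_g$ negative definite, on which \eqref{Y} has a continuum of Lipschitz viscosity solutions.
\item There is a smooth metric on the product of a closed disc and an $(n-2)$-torus for which \eqref{LN} has a continuum of locally Lipschitz viscosity solutions.
\end{enumerate}
\end{theorem}

In (1) there are a largest and a smallest solution, see Theorem \ref{extremal}. They define metrics of different volume, so the nonuniqueness does not come from conformal diffeomorphisms. The elliptic regularization used in \cite{LN,Wu} finds only the largest solution.

The proof rests on a failure of the comparison principle along a torus of codimension two. Let $y\in\R^2$ be the normal coordinate, and let $p_1,p_2,p_3$ be unit vectors forming an equilateral triangle. For a suitable metric and a small $\theta>0$, the functions
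\[
u=\theta\max_i\langle p_i,y\rangle+|y|^{3/2}\qquad\text{and}\qquad v=3\theta|y|
\]
are a subsolution and a supersolution near the torus, although $u-v$ is larger on the torus than anywhere nearby. The $2$-jet of the metric makes every normal slope of length at most $3\theta$ inadmissible, but only marginally so at the slopes $\theta p_i$. A cubic term in the metric then makes the three faces of $u$ admissible off the torus. We place this local model in a closed manifold by filling a cusp of a hyperbolic manifold.

\subsection{Uniqueness for \texorpdfstring{$k=2$}{k=2}}
For the $\sigma_2$ equation, both questions have a positive answer.

\begin{theorem}\label{unique}
Let $k=2$, let $(M,g)$ be compact, and let $0<R\in C^\infty(M)$. If $M$ is closed, then \eqref{Y} has at most one viscosity solution. If $\partial M\ne\emptyset$, then \eqref{LN} has at most one viscosity solution.
\end{theorem}

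No condition is placed on $g$, and the solutions are only assumed to be continuous. The main step is a strong comparison principle, Theorem \ref{strong}, in which neither function needs to be differentiable. Existence is given by Theorem \ref{extremal} for closed manifolds, and by \cite[Theorem 1.2 and Remark 1.9]{DN2} for \eqref{LN} with $k=2$ and constant $R$. This yields the following.

\begin{corollary}
Let $k=2$. On a closed manifold with $\lambda(-g^{-1}A_g)\in\Gamma_2^+$, problem \eqref{Y} has exactly one viscosity solution. For constant $R$, problem \eqref{LN} has exactly one viscosity solution on every compact Riemannian manifold with nonempty boundary.
\end{corollary}

\subsection{Future Directions}
We do not settle the cases $k=3,4$. Our example needs a polynomial in the normal slope, of degree $2(k-2)$ and with positive leading coefficient, that has local maxima at the points $\theta p_i$. Restricting it to the line through two of these points shows that $k\ge5$. On the other side, the proof of Theorem \ref{unique} uses that $\sigma_2$ is quadratic. We also do not know whether, for $k\ge3$, uniqueness holds for generic metrics or on all closed locally conformally flat manifolds.

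Section \ref{s:known} reviews earlier work, and Section \ref{s:setup} collects the tools. Section \ref{s:extremal} constructs the extremal solutions for every $k$. Theorems \ref{nonunique} and \ref{unique} are proved in Sections \ref{s:non} and \ref{s:two}, which are independent of each other.

\section{Overview of Known Results}\label{s:known}
\subsection{Existence and Regularity}
Problem \eqref{Y} goes back to Gursky and Viaclovsky \cite{GV}, who prove $C^0$ and $C^1$ estimates on closed manifolds. Local gradient estimates are given by Chu, Li, and Li \cite{CLL}. Gonz\'alez, Li, and Nguyen \cite{GLN} solve \eqref{LN} on Euclidean domains. Duncan and Nguyen \cite{DN1,DN2} construct a maximal solution on general manifolds when $k\le n/2$, and whenever the conformal class contains an admissible metric.

On a Euclidean domain and for $k\ge2$, the solution of \eqref{LN} is smooth near the boundary, and it is not $C^1$ if the boundary is disconnected \cite{LN,LNX}. W.~Wu \cite{WWu} proves that it is smooth on bounded convex domains. Hypersurface singularities are studied in \cite{DN3}. Our starting point is the work of J.~Wu \cite{Wu}, who proves smoothness off a closed null set for $k>n/2$. That result covers every Lipschitz solution if $k=n$ or $g$ is conformally flat. On other closed manifolds it covers the solution obtained by elliptic regularization. By Theorem \ref{nonunique}, there can be further solutions.

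\subsection{Comparison Principles}
In Euclidean space, comparison principles for conformally invariant equations are due to Li \cite{Li} and to Li, Nguyen, and Wang \cite{LNW}. The general theories on manifolds \cite{AFS,HL} need either a monotonicity in $w$ that is uniform in the Hessian, or an approximation by strict subsolutions. For \eqref{Y} the monotonicity degenerates as the Hessian grows. Moreover, the gradient terms are not concave, so one cannot obtain strict subsolutions by interpolating with the background metric.

For the equation $\sigma_2(D^2u)=1$, Z.~Li and K.~Wu \cite{LW} propagate the separation of two smooth solutions by a barrier that depends on the gradient. Hung, Liu, and Trudinger \cite{HLT} obtain interior estimates for the quadratic Hessian equation from maximum principles at several points. Theorem \ref{strong} is a separation result of the same kind as that of \cite{LW}. In our setting the gradients of both solutions may jump, and there is no linearized operator to work with.

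\section{Set up and Technical Tools}\label{s:setup}
We identify symmetric forms with self-adjoint endomorphisms by means of $g$. We write $\sigma_k(X)$ and $X\in\Gamma_k^+$ with the obvious meaning, and $|X|$ is the Hilbert--Schmidt norm. Define
\[
f(X)=\Bigl(\sigma_k(X)\big/\tbinom nk\Bigr)^{1/k}\ \text{ if }X\in\Gamma_k^+,\qquad f(X)=0\ \text{ otherwise}.
\]
This function is continuous, orthogonally invariant and positively homogeneous of degree one. On the convex cone $\Gamma_k^+$ it is concave and has positive definite derivative \cite{CNS}. Hence $f$ is nondecreasing, and
\begin{equation}\label{gain}
f(Y)\ge f(X)+t\qquad\text{if }f(X)>0,\ t\ge0,\ Y\ge X+tI.
\end{equation}

\begin{lemma}\label{restrict}
If $X\in\Gamma_k^+$ and $k\ge2$, then the restriction of the form $X$ to any hyperplane lies in $\Gamma_{k-1}^+$.
\end{lemma}
\begin{proof}
For a unit vector $e$ and $i\le k$, we have $\sigma_{i-1}(X|_{e^\perp})=\frac{d}{dt}\sigma_i(X+t\,e\otimes e)>0$.
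\end{proof}

Put $\psi=(R/\binom nk)^{1/k}$ and
\[
B(x,p,X)=X-p\otimes p+\tfrac12|p|^2I-A_g(x),\qquad B[w]=B(x,\nabla w,\nabla^2w).
\]
Then $B[w]=-A_{g_w}$, and Definition \ref{def} is the usual definition \cite{CIL} for the equation
\begin{equation}\label{E}
f(B[w])=\psi e^{2w}.
\end{equation}
From now on, differential inequalities are meant in the viscosity sense. If $g=e^{2\phi}\hat g$, then $w$ is a subsolution or supersolution for $g$ exactly when $w+\phi$ is one for $\hat g$.

For a function $\Phi$ on $M\times M$, let $\nabla^2\Phi[\xi,\zeta]$ be the value of its Hessian quadratic form on $(\xi,\zeta)\in T_xM\times T_yM$. The next result is the theorem on sums, applied in normal coordinates at $x$ and $y$.

\begin{theorem}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u$ and $-v$ be upper semicontinuous. Suppose that $u(x)-v(y)-\Phi(x,y)$ has a local maximum at $(x,y)$, near which $\Phi$ is $C^2$. Put $p=\nabla_x\Phi$ and $q=-\nabla_y\Phi$. For each $\eta>0$ there are $X,Y$ with $(p,X)\in\overline J^{2,+}u(x)$, $(q,Y)\in\overline J^{2,-}v(y)$ and
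\[
X(\xi,\xi)-Y(\zeta,\zeta)\le\nabla^2\Phi[\xi,\zeta]+\eta(|\xi|^2+|\zeta|^2)\qquad\text{for all }\xi,\zeta.
\]
\end{theorem}

Since $f$ is continuous, the viscosity inequalities hold for these limiting jets. If $u$ and $v$ are $L$-Lipschitz, then $|p|,|q|\le L$. Whenever we apply the theorem, we write
\[
\sX=B(x,p,X),\qquad \sY=B(y,q,Y).
\]

Let $x\ne y$ be nearby points of a compact set, and let $d=d(x,y)$. We identify $T_yM$ with $T_xM$ by parallel transport along the minimizing geodesic. With the unit vector $e=\nabla_xd$,
\begin{equation}\label{dist}
\nabla_yd=-e,\qquad\bigl|\nabla^2d[\xi,\zeta]\bigr|\le Cd\,|\zeta|^2\quad\text{if }\xi-\zeta\in\R e.
\end{equation}
Indeed, $\nabla^2d[\xi,\zeta]$ is the index form of the Jacobi field whose end values are the components of $\xi$ and $\zeta$ normal to $e$. When these agree, the derivative of the field is $O(d)|\zeta|$.

\section{Extremal Solutions}\label{s:extremal}
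In this section $2\le k\le n$. We first note that comparison does hold when the two equations are separated by a multiple of the identity inside $f$. We write $t_+=\max(t,0)$.

\begin{lemma}\label{margin}
Let $\Omega\subset M$ be open with compact closure, and let $a,b\in C(\R)$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega$, with
\[
f(B[u]+a(u)I)\ge\psi e^{2u},\qquad f(B[v]+b(v)I)\le\psi e^{2v}\qquad\text{in }\Omega.
\]
If $a(u)<b(v)$ wherever $u>v$, then $\max_{\overline\Omega}(u-v)\le\max_{\partial\Omega}(u-v)_+$. The right side is read as $0$ when $\partial\Omega=\emptyset$.
\end{lemma}
\begin{proof}
Suppose not, and let $(x_i,y_i)$ maximize $u(x)-v(y)-i\,d(x,y)^2$. By \cite[Lemma 3.1]{CIL}, along a subsequence $x_i$ and $y_i$ tend to a maximum point $x_0\in\Omega$ of $u-v$, and
\[
i\,d(x_i,y_i)^2\to0,\qquad u(x_i)\to u(x_0),\qquad v(y_i)\to v(x_0).
\]
Theorem \ref{sums} and \eqref{dist} give $p=q$ and $X\le Y+o(1)I$, also when $x_i=y_i$. Thus $\sX\le\sY+o(1)I$. Since $u(x_0)>v(x_0)$, for large $i$ we have $\sX+a(u(x_i))I\le\sY+b(v(y_i))I$. Applying $f$ and letting $i\to\infty$ gives $u(x_0)\le v(x_0)$, a contradiction.
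\end{proof}

We approximate \eqref{E}, as in the vanishing discount method for Hamilton--Jacobi equations, by
\begin{equation}\label{Ed}
f\bigl(B[w]+\delta(c-w)I\bigr)=\psi e^{2w}.
\end{equation}
The next lemma is a version for \eqref{Ed} of the gradient estimates in \cite{GV,GLN,CLL}. We prove it by the weak Bernstein method of Barles \cite{Bar}.

\begin{lemma}\label{lip}
Let $w$ be a continuous solution of \eqref{Ed} on an open set $\Omega$, with $|w|\le C_0$, $0\le\delta\le1$ and $|c|\le C_0+1$. Then $w$ is Lipschitz on each compact $S\subset\Omega$, with a constant depending only on $S$, $C_0$ and $(\Omega,g,\psi)$.
\end{lemma}
\begin{proof}
Let $\Lambda=e^{C_0}+1$, $h(w)=\Lambda-e^w$ and $v=\int_0^w dt/h(t)$. Since $h'-h=-\Lambda$, dividing \eqref{Ed} by $h$ gives
\begin{equation}\label{Ev}
f\bigl(\nabla^2v-\Lambda\nabla v\otimes\nabla v+b(v)|\nabla v|^2I+F(x,v)\bigr)=\chi(x,v).
\end{equation}
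Here $b=h/2$ satisfies $b'\le-c_1<0$, the function $\chi$ is positive, and $F,\chi$ have locally bounded first derivatives, uniformly in $\delta$ and $c$.

Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $S$, and a compact neighborhood $S'\subset\Omega$ of its support. For large $L$, put $\ell=L/\zeta$ on $\{\zeta>0\}$. Then
\[
\ell\ge L,\qquad|\nabla\ell|\le C\ell^2/L,\qquad|\nabla^2\ell|\le C\ell^3/L^2.
\]
Suppose that $v(x)-v(y)-\ell(x)d(x,y)$ is positive somewhere on $\{\zeta>0\}\times S'$. By uniform continuity, $d$ stays away from $0$ along a maximizing sequence, so $\ell$ stays bounded and the supremum is attained. At a maximum point, put $\mu=v(x)-v(y)$. Then $0<\ell d\le\mu\le C$. Hence $d\le C/L$, and $y$ is interior to $S'$. Theorem \ref{sums} and \eqref{dist} give
\[
q=\ell e,\qquad|p-q|\le Cd\ell^2/L\le C\mu\ell/L,\qquad X\le Y+C\mu\ell^2L^{-2}I.
\]
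Consequently the argument of $f$ in \eqref{Ev} at $y$ exceeds that at $x$ by at least $(c_1-C/L)\mu\ell^2I$. By \eqref{gain},
\[
(c_1-C/L)\mu\ell^2\le\chi(y,v(y))-\chi(x,v(x))\le C\mu,
\]
which is false for large $L$. So $v$ is $L$-Lipschitz on $S$.
\end{proof}

\begin{theorem}\label{extremal}
Let $M$ be closed, and suppose that $\psi e^{-2C_0}<f(-A_g)<\psi e^{2C_0}$. Then \eqref{E} has Lipschitz solutions $w^\pm$ with $|w^\pm|\le C_0$ and the following properties.
\begin{enumerate}
\item If $\Omega\subset M$ is open and $u,v\in C(\overline\Omega)$ are a subsolution and a supersolution in $\Omega$, then
\begin{equation}\label{cp}
\max_{\overline\Omega}(u-w^+)\le\max_{\partial\Omega}(u-w^+)_+,\qquad
\max_{\overline\Omega}(w^--v)\le\max_{\partial\Omega}(w^--v)_+.
\end{equation}
In particular, every solution on $M$ lies between $w^-$ and $w^+$.
\item If $w^-(x_0)<\beta<w^+(x_0)$, there is a Lipschitz solution with $w(x_0)=\beta$.
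\end{enumerate}
\end{theorem}
\begin{proof}
Let $|c|\le C_0+1$ and let $\delta>0$ be small. The constants $-C_0$ and $C_0$ are a subsolution and a supersolution of \eqref{Ed}. Lemma \ref{margin} with $a(t)=b(t)=\delta(c-t)$ is a comparison principle for \eqref{Ed}. Perron's method \cite[Section 4]{CIL} therefore gives a unique continuous solution $w_{\delta,c}$, and $|w_{\delta,c}|\le C_0$. These functions are uniformly Lipschitz by Lemma \ref{lip}. Their uniform limits as $\delta\to0$ solve \eqref{E}.

Choose $\delta_i\to0$ so that $w_{\delta_i,\pm(C_0+1)}$ converge uniformly, and call the limits $w^\pm$. The term $\delta(c-w_{\delta,c})$ is positive for $c=C_0+1$ and negative for $c=-C_0-1$. So Lemma \ref{margin} gives \eqref{cp} for the approximations, and (1) follows in the limit.

If $c<c'$, then $w_{\delta,c}$ is a subsolution and $w_{\delta,c}+c'-c$ is a supersolution of the equation with parameter $c'$. Thus $0\le w_{\delta,c'}-w_{\delta,c}\le c'-c$. For large $i$, the intermediate value theorem gives $c_i$ with $w_{\delta_i,c_i}(x_0)=\beta$. A subsequential limit proves (2).
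\end{proof}

The elliptic regularization in \cite{GV,LN,Wu} replaces $B[w]$ by $B[w]+\frac{1-\tau}{n-2}\sigma_1(B[w])I$ with $\tau<1$. Its solutions are smooth supersolutions of \eqref{E}, so they lie above every solution. Their limit as $\tau\to1$ is therefore $w^+$.

For \eqref{LN} we need to know that all solutions have the same behavior at the boundary. For the maximal solution and constant $R$, see \cite{DN1,DN2}.

\begin{lemma}\label{bdry}
Let $w$ be a viscosity solution of \eqref{LN}, and let $\rho=d(\cdot,\partial M)$. Then $w+\log(\sqrt{2\psi}\,\rho)\to0$ as $\rho\to0$.
\end{lemma}
\begin{proof}
Extend $\sqrt{2\psi}|_{\partial M}$ to a function $\kappa$ that is constant along normal geodesics in a collar. For constants $a,\epsilon$, let $t=\rho+\epsilon$, $U=t+at^2$, $V=\kappa U$ and $\varphi=-\log V$. Then
\begin{equation}\label{Vform}
e^{-2\varphi}B[\varphi]=-V\nabla^2V+\tfrac12|\nabla V|^2I-V^2A_g.
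\end{equation}
Note that $(U')^2=1+4aU$ and $-UU''+\frac12(U')^2=\frac12$. Let $\xi^\top$ be the part of $\xi$ orthogonal to $\nabla\rho$. Where $0<U\le1$, the value of \eqref{Vform} on $(\xi,\xi)$ is
\[
\tfrac12\kappa^2\bigl(\langle\xi,\nabla\rho\rangle^2+(U')^2|\xi^\top|^2\bigr)+O(U)\bigl((U')^2|\xi^\top|^2+|\xi|^2\bigr),
\]
uniformly in $a$ and $\epsilon$. Also $\psi=\kappa^2/2+O(\rho)$. Hence there is $C$ with the following property for all small $\eta>0$. On $\{t>0,\ 0<U\le\eta,\ \rho\le2\eta\}$, the function $\varphi-C\eta$ is a smooth subsolution if $a\ge0$, and $\varphi+C\eta$ is a smooth supersolution if $a<0$. Comparison of $w$ with smooth barriers is immediate from the definition.

Take $a=-1/\eta$ and $-\eta<\epsilon<0$. Then $\varphi\to\infty$ at both ends of $\{0<t<\eta\}$, so $w\le\varphi+C\eta$ there. Letting $\epsilon\to0$ gives $\limsup_{\rho\to0}(w+\log\kappa\rho)\le C\eta$.

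Next choose $0<\delta<\eta/2$ with $e^{-w}\le\kappa\eta/2$ on $\{\rho=\delta\}$, and $a>0$ with $\delta+a\delta^2=\eta/2$. For small $\epsilon>0$ we have $U\le\eta$ on $\{\rho\le\delta\}$, and $\varphi\le w$ both on $\{\rho=\delta\}$ and near $\partial M$. So $\varphi-C\eta\le w$ on $\{0<\rho<\delta\}$. Letting $\epsilon\to0$ gives $\liminf_{\rho\to0}(w+\log\kappa\rho)\ge-C\eta$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Nonuniqueness for \texorpdfstring{$k\ge5$}{k>=5}}\label{s:non}
Adding a constant to $w$ rescales $R$, so we may take $\psi=1/2$. Set
\[
m=n-2,\qquad j=k-2\ge3,\qquad l=n-k\ge0.
\]
Let $\omega$ be the rotation of $\R^2$ by $2\pi/3$, and let $\cR=\omega\oplus I_{m-2}$ act on $\R^m$. A map $F$ from $\R^2$ to the symmetric $m\times m$ matrices is called \emph{equivariant} if $F(\omega p)=\cR F(p)\cR^{-1}$. Let $e_1=(1,0)$.

We begin with the matrix that will be the tangential part of $B$ along the torus, as a function of the normal slope $p$.

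\begin{lemma}\label{algebra}
There are a symmetric matrix $\cA_0$ commuting with $\cR$, and equivariant linear maps $\cA$ and $T$ with $\tr T=0$, such that $\cN(p)=\cA_0+\cA(p)+\frac12|p|^2I_m$ has the following properties.
\begin{enumerate}
\item $\cN(p)\notin\Gamma_j^+$ for $|p|\le3$, and $\cN(p)\notin\overline{\Gamma_j^+}$ for $|p|=3$.
\item $\cN(e_1)\ge0$ has rank $j-1$, and $e_1$ is a critical point of $\sigma_j\circ\cN$.
\item $\frac d{dt}\big|_{t=0}\,\sigma_j(\cN(e_1)+tT(y))=c_0y_1$ for some $c_0>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z(p)=\left(\begin{smallmatrix}p_1&-p_2\\-p_2&-p_1\end{smallmatrix}\right)$. In complex notation $Z(p)\xi=\bar p\bar\xi$, so $Z(\omega p)=\omega Z(p)\omega^{-1}$. Define $T(y)=Z(y)\oplus0_{m-2}$ and
\[
\cN(p)=\left[\begin{pmatrix}aI_2+bZ(p)&\mu p\\ \mu p^\top&c\end{pmatrix}\oplus0_l\oplus cI_{j-3}\right]+\frac{|p|^2-1}2\,I_m.
\]
Both maps are equivariant. Here $c$ is large, and $b,a,\mu$ are determined by
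\[
b=\frac{l+1}4,\qquad 2a+b=(l+1)\Bigl(1+\frac{a+b}c\Bigr),\qquad\mu=\sqrt{c(a+b)}.
\]
As $c\to\infty$, we have $a\to a_\infty=3(l+1)/8>b$.

\noindent\textbf{Step 1.} The matrix $\cN(e_1)$ is the direct sum of $\left(\begin{smallmatrix}a+b&\mu\\\mu&c\end{smallmatrix}\right)$, $a-b$, $0_l$ and $cI_{j-3}$. So it is nonnegative of rank $j-1$. Its kernel is $\R\xi\oplus\R^l$, where
\[
\xi=\frac{(c,0,-\mu)}{\sqrt{c^2+\mu^2}},\qquad\xi_1^2=\frac c{c+a+b}.
\]
At such a matrix, the derivative of $\sigma_j$ in a direction $E$ is the product of the positive eigenvalues times the trace of $E$ on the kernel. For $E=T(y)$ this trace is $\xi_1^2y_1$. For $E=D\cN(e_1)q$ it is
\[
\bigl(b\xi_1^2+2\mu\xi_1\xi_3+l+1\bigr)q_1=\bigl(l+1-(2a+b)\xi_1^2\bigr)q_1=0.
\]
This proves (2) and (3).

\noindent\textbf{Step 2.} There are $j-2$ indices whose diagonal entries contain $c$. A principal minor that omits one of them is $O(c^{j-3})$. For the other principal minors we take the Schur complement. This gives
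\begin{equation}\label{lim}
c^{2-j}\sigma_{j-2+i}(\cN(p))\to\sigma_i(\cN_\infty(p))\quad\text{as }c\to\infty,\qquad i=1,2,
\end{equation}
where
\[
\cN_\infty(p)=\Bigl[\bigl(a_\infty I_2+bZ(p)-(a_\infty+b)\,p\otimes p\bigr)\oplus0_l\Bigr]+\frac{|p|^2-1}2\,I_{l+2}.
\]
The functions in \eqref{lim} are polynomials of bounded degree, so they converge in $C^2_{\rm loc}$.

Write $p=r\hat p$ with $\hat p=(\cos\vartheta,\sin\vartheta)$. Since $l+1=2a_\infty+b$, the trace of $\cN_\infty(p)$ on the hyperplane $\R\hat p\oplus\R^l$ is
\begin{align*}
\tau(p)&=a_\infty+br\cos3\vartheta-(a_\infty+b)r^2+\tfrac{l+1}2(r^2-1)\\
&=-\tfrac b2(r-1)^2-br(1-\cos3\vartheta).
\end{align*}
This is negative except at the three points $\omega^ie_1$. A matrix $X$ with $\sigma_1,\sigma_2\ge0$ satisfies $|X|\le\sigma_1(X)$, so it has nonnegative trace on every hyperplane. Therefore
\begin{equation}\label{neg}
\min\{\sigma_1(\cN_\infty(p)),\sigma_2(\cN_\infty(p))\}<0\qquad\text{for }p\ne e_1,\omega e_1,\omega^2e_1.
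\end{equation}
Let $\nu$ be the unit normal of the hyperplane. At $p=e_1$ we have $\cN_\infty(\nu,\nu)=a_\infty-b>0$. Hence, near $e_1$,
\[
\sigma_2(\cN_\infty(p))\le\cN_\infty(\nu,\nu)\,\tau+\tfrac12\tau^2\le-c'|p-e_1|^2
\]
with $c'>0$, and equality holds at $e_1$. So $\sigma_2\circ\cN_\infty$ has negative definite Hessian on a closed disc about $e_1$. For large $c$, the function $\sigma_j\circ\cN$ is concave on this disc, and by (2) it is nonpositive there. The same holds on the two rotated discs. On the rest of $\{|p|\le3\}$, \eqref{lim} and \eqref{neg} give $\min\{\sigma_{j-1}(\cN),\sigma_j(\cN)\}<0$ for large $c$. This proves (1).
\end{proof}

Let $D\subset\R^2$ be the open unit disc, with coordinate $y$ and polar coordinates $(r,\vartheta)$. Let $s$ be the coordinate on $\R^m$. On $D\times\R^m$ we call the $y$-directions horizontal and the $s$-directions vertical. We next construct metrics that close a hyperbolic cusp, in the spirit of \cite{Sch,And}.

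\begin{lemma}\label{cap}
There are a metric $\gamma_0=dr^2+\alpha(r)^2d\vartheta^2$ on $D$, a positive function $U_*\in C^\infty(D)$, a metric $g_{\rm rot}$ on $D\times\R^m$ and $r_0<1$ with the following properties.
\begin{enumerate}
\item The Gauss curvature of $\gamma_0$ vanishes at $0$.
\item Both $g_*=U_*^{-2}(\gamma_0+|ds|^2)$ and $g_{\rm rot}$ have negative definite Schouten tensor. The metric $g_{\rm rot}$ is invariant under rotations in $y$ and translations in $s$.
\item For $r\ge r_0$, the function $\alpha$ is constant, $U_*=1-r$, and $g_{\rm rot}=g_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be a metric on $D$ with Gauss curvature $K$, and let $g=U^{-2}(\gamma+|ds|^2)$ with $U=U(y)$. By \eqref{Vform}, $-g^{-1}A_g$ is the direct sum of the blocks
\begin{equation}\label{blocks}
-U\nabla^2U+\Bigl(\frac{|\nabla U|^2}2-\frac{KU^2}{n-1}\Bigr)I_2,\qquad
\Bigl(\frac{|\nabla U|^2}2+\frac{KU^2}{(n-1)(n-2)}\Bigr)I_m.
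\end{equation}
Let $U_0(r)$ be smooth, even and concave, with $U_0''(0)<0$ and $U_0=1-r$ for $r\ge1/2$. Put $K_1=(U_0'/U_0)^2$, and solve
\[
\alpha_1''+K_1\alpha_1=0,\qquad\alpha_1(0)=0,\quad\alpha_1'(0)=1.
\]
Since $\int_0^1K_1=\infty$, there is $r_1<1$ such that $\alpha_1>0$ on $(0,r_1]$ and $\alpha_1'(r_1)<0$. Let $\zeta(t)$ be smooth and convex, and equal to $t_+$ outside a sufficiently small interval about $0$. Define $\alpha$ by $\alpha(0)=0$, $\alpha'=\zeta(\alpha_1')$ on $[0,r_1]$, and $\alpha'=0$ on $[r_1,1]$. Then $\alpha$ is smooth and nondecreasing. It equals the odd function $\alpha_1$ near $0$, and $\alpha\ge\alpha_1$ on $[0,r_1]$. So $\gamma_0$ is smooth, and its curvature $K=-\alpha''/\alpha$ satisfies $0\le K\le K_1$, with $K=K_1$ near $0$.

For the pair $(\gamma_0,U_0)$ we have $\nabla^2U_0\le0$, with strict inequality at $0$. Hence the first block in \eqref{blocks} is positive everywhere, and the second is positive for $y\ne0$. Let $\chi$ be a radial cutoff, equal to $1$ near $0$ and supported in a small disc on which $K>0$ away from $0$. For small $\epsilon>0$, set
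\[
U_*=U_0+\epsilon\chi y_1,\qquad g_{\rm rot}=U_0^{-2}\bigl((1-\epsilon\chi|y|^2)\gamma_0+|ds|^2\bigr).
\]
In both cases the first block stays positive. For $g_*$ the second block is positive because $\nabla U_*(0)\ne0$ and $K>0$ on the rest of the support of $\chi$. For $g_{\rm rot}$ the Gauss curvature is positive on a neighborhood of $0$ independent of $\epsilon$, and elsewhere positivity persists by continuity. Take $r_0=\max(r_1,1/2)$.
\end{proof}

We keep the cutoff $\chi$. Consider metrics on $D\times\R^m$ of the form
\begin{equation}\label{form}
\hat g=\gamma+\langle G(y)\,ds,ds\rangle,
\end{equation}
where $\gamma$ is a metric on $D$. The maps $s\mapsto s_0-s$ are isometries, so $A_{\hat g}$ is block diagonal. Call its vertical block $A^{\rm v}$. Taking $\hat g$ as background metric, a function $\varphi(y)$ has
\begin{equation}\label{split}
B[\varphi]=H\oplus V(y,D\varphi).
\end{equation}
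Here the form $H-D^2\varphi$ is bounded when $D\varphi$ is bounded, and in an orthonormal vertical frame
\begin{equation}\label{V}
V(y,p)=G^{-1/2}\Bigl(\tfrac12\gamma^{ab}p_a\partial_bG+\tfrac12\gamma^{ab}p_ap_b\,G-A^{\rm v}\Bigr)G^{-1/2}.
\end{equation}

\begin{proposition}\label{local}
There are $\theta,C_0>0$ such that for every $\Psi>0$ there is a metric $\hat g$ of the form \eqref{form}, equal to $\gamma_0+|ds|^2$ for $r\ge r_0$, with the following properties.
\begin{enumerate}
\item The map $(y,s)\mapsto(\omega y,\cR s)$ is an isometry of $\hat g$.
\item The Schouten tensors of $g=U_*^{-2}\hat g$ and of $g_{\rm rot}$ are negative definite. Each of them satisfies $\frac12e^{-2C_0}<f(-A)<\frac12e^{2C_0}$ with respect to its own metric.
\item With background $\hat g$, in some tube $\{|y|<\delta_0\}$, the functions
\[
u=\theta\max_i\langle\omega^ie_1,y\rangle+|y|^{3/2},\qquad v=3\theta|y|
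\]
satisfy $f(B[u])\ge\Psi$ and $f(B[v])\le0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We prescribe the $2$-jet at $y=0$. At a point where $\gamma=I$, $\partial\gamma=0$ and $G=I$, the vertical Ricci tensor is $-\frac12\Delta G$ and the scalar curvature is $2K-\Delta\tr G$, up to terms quadratic in $\partial G$. Thus
\begin{equation}\label{Av}
-A^{\rm v}=\frac1{n-2}\Bigl(\frac12\Delta G+\frac{2K-\Delta\tr G}{2(n-1)}I\Bigr)+\mathcal Q(\partial G),
\end{equation}
where $\mathcal Q$ is a universal homogeneous quadratic expression. For a trace-free symmetric matrix $E$ and a number $b$, take
\[
G=I+\chi\bigl(2\theta\cA(y)+\theta^2|y|^2E\bigr),\qquad\gamma=(1-\theta^2b\chi|y|^2)\gamma_0.
\]
Then $K(0)=2\theta^2b$, and
\[
-A^{\rm v}(0)=\theta^2\Bigl(\frac{2E}{n-2}+\frac{2b\,I}{(n-1)(n-2)}+\mathcal Q(2\cA)\Bigr).
\]
The matrix $\mathcal Q(2\cA)$ commutes with $\cR$, because (1) holds when $E=0$. We can therefore choose $b$, and $E$ commuting with $\cR$, both independent of $\theta$, so that $-A^{\rm v}(0)=\theta^2\cA_0$. Then (1) holds, and \eqref{V} gives
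\begin{equation}\label{V0}
V(0,p)=\theta^2\cN(p/\theta).
\end{equation}
Fix $\theta$ so small that $U_*^{-2}\hat g$ still has negative definite Schouten tensor. Then fix $C_0$ so that (2) holds. This is possible because the metrics are invariant in $s$ and hyperbolic for $r\ge r_0$.

\noindent\textbf{Step 2.} Now add to $G$ the term
\[
\kappa\,\chi(y/\epsilon)\,|y|^2\,T(y).
\]
Its $C^2$ norm is $O(\kappa\epsilon)$. So, whatever $\kappa>0$ is, (1) and (2) persist for small $\epsilon$, and \eqref{V0} is unchanged. We have $\Delta(|y|^2T(y))=8T(y)$ and $\tr T=0$. By the principal part of \eqref{Av}, the new term changes $V(y,p)$ near $y=0$ by $\frac{4\kappa}{n-2}T(y)+O_\kappa(|y|^2)$, for bounded $p$. Lemma \ref{algebra}(2),(3) and Taylor's formula now give, for small $y$ and $q$,
\begin{equation}\label{taylor}
\sigma_j\bigl(V(y,\theta e_1+q)\bigr)\ge c_1\kappa y_1-C\bigl(|y|+|q|^2\bigr)-C_\kappa|y|\bigl(|y|+|q|\bigr).
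\end{equation}
The constants $c_1>0$ and $C$ do not depend on $\kappa$.

\noindent\textbf{Step 3.} We check the inequality for $u$. Since $u\ge\theta|y|/2$, no $C^2$ function touches $u$ from above on $\{y=0\}$. At any other point, a function touching $u$ from above also touches one of its three smooth branches from above. By symmetry, it suffices to show that $u_1=\theta y_1+|y|^{3/2}$ satisfies $f(B[u_1])\ge\Psi$ for small $y\ne0$ with $y_1\ge|y|/2$.

Write $B[u_1]=H\oplus V$ as in \eqref{split}. The eigenvalues of $H$ are $\frac34|y|^{-1/2}+O(1)$ and $\frac32|y|^{-1/2}+O(1)$. We have $|Du_1-\theta e_1|=\frac32|y|^{1/2}$, so $V=\theta^2\cN(e_1)+O(|y|^{1/2})$. Thus $j-1$ eigenvalues of $V$ have positive limits as $y\to0$, and the others are $O(|y|^{1/2})$. It follows that $\sigma_i(V)$ has a positive limit for $0\le i\le j-1$, and that $\sigma_{j+1}(V)$ and $\sigma_{j+2}(V)$ are $O(|y|)$. Now
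\[
\sigma_i(B[u_1])=\det H\,\sigma_{i-2}(V)+\tr H\,\sigma_{i-1}(V)+\sigma_i(V).
\]
For $1\le i\le k-1$, this tends to $+\infty$ as $y\to0$. For $i=k$, we use $\det H=(\frac98+o(1))|y|^{-1}$ and \eqref{taylor} to get
\[
\sigma_k(B[u_1])\ge\tfrac98\bigl(\tfrac12c_1\kappa-4C\bigr)-o(1).
\]
So the required inequality holds near $y=0$ once $\kappa$ is large. We fix $\kappa$, and then $\epsilon$.

\noindent\textbf{Step 4.} We check the inequality for $v$. Let $\varphi$ touch $v$ from below at $(y,s)$, and suppose that $B[\varphi]\in\Gamma_k^+$ there. Since $v$ is independent of $s$, we have $D_s\varphi=0$ and $D_s^2\varphi\le0$. So the vertical block of $B[\varphi]$ is at most $V(y,p)$, where $p=D_y\varphi$. Applying Lemma \ref{restrict} twice gives $V(y,p)\in\Gamma_j^+$. If $y=0$, then $|p|\le3\theta$. If $y\ne0$, then $|p|=3\theta$. For small $|y|$, both cases contradict \eqref{V0} and Lemma \ref{algebra}(1).
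\end{proof}

From now on, $\hat g$ and $g=U_*^{-2}\hat g$ are the metrics given by Proposition \ref{local} for
\begin{equation}\label{Psi}
\Psi=\tfrac12e^{2C_0+2}\,U_*(0)^{-2}.
\end{equation}
As $m\ge3$, there is an orthonormal basis of $\R^m$ in which $\cR$ permutes three vectors cyclically and fixes the others. Let $\mathcal L$ be the lattice it generates, let $\ell_0=2\pi\alpha(r_0)$, and put
\[
W=D\times(\R^m/\ell_0\mathcal L).
\]
Both metrics and the isometry $(\omega,\cR)$ of $\hat g$ descend to $W$, and $\hat g$ is smooth up to $\partial W$. Let $t=1-r$ and $t_0=1-r_0$. The region $\{r\ge r_0\}$ of $(W,g)$ is
\begin{equation}\label{end}
(0,t_0]\times(\R^{n-1}/\ell_0\Z^{n-1}),\qquad g=t^{-2}(dt^2+|dz|^2).
\end{equation}

\begin{lemma}\label{closed}
For each $\delta\in(0,t_0)$ there is a closed Riemannian manifold that contains an isometric copy of $\{r<1-\delta\}\subset(W,g)$, and is locally isometric to $g_{\rm rot}$ or to hyperbolic space at all other points.
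\end{lemma}
\begin{proof}
Realize $\mathbb H^n$ as a sheet of $\{x_1^2+\dots+x_{n-1}^2-2x_0x_n=-1\}$. Let $\Pi_N$ be the group of integer matrices that preserve this form and this sheet, and are congruent to the identity modulo $N$. It is a lattice in the isometry group of $\mathbb H^n$, and its cusps correspond to the finitely many orbits of rational isotropic lines \cite{Bor}. Let $N\ge4$ be even. By Minkowski's lemma, an integer matrix of finite order that is congruent to the identity modulo $N$ is the identity. So $\mathbb H^n/\Pi_N$ is a manifold. For a rational isotropic line $E$, apply the same lemma to the positive definite lattice $(E^\perp\cap\Z^{n+1})/(E\cap\Z^{n+1})$. It shows that the stabilizer of $E$ acts on horospheres by translations. Thus every cusp has a torus as cross section.

Use the half-space coordinates $t=1/x_0$ and $z=x'/x_0$, where $x'=(x_1,\dots,x_{n-1})$. The translation $z\mapsto z+b$ is the matrix
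\[
(x_0,x',x_n)\mapsto\bigl(x_0,\ x'+x_0b,\ x_n+\langle b,x'\rangle+\tfrac12|b|^2x_0\bigr).
\]
It belongs to $\Pi_N$ exactly when $b\in N\Z^{n-1}$. Fix a horoball $\{t>t_1\}$ whose $\Pi_1$-translates are equal or disjoint. Then $\{t>t_1\}/N\Z^{n-1}$ embeds in $\mathbb H^n/\Pi_N$. After a dilation, it becomes $\{t>\ell_0t_1/N\}/\ell_0\Z^{n-1}$. Choose $N$ with $\ell_0t_1/N<\delta$. By \eqref{end}, we may replace the part $\{t>t_0\}$ of this cusp by $\{r<r_0\}\subset W$.

For the other cusps, choose neighborhoods $\{t>1\}/\mathcal L'$ that are disjoint from each other and from the first one. In each $\mathcal L'$, pick a primitive vector $b$ of length greater than $\ell_0/t_0$, and dilate so that its length is $\ell_0$. The neighborhood then contains $\{t\ge t_0\}$. Identify $\R^{n-1}/\Z b$ with $(\R/\ell_0\Z)\times\R^m$. The group $\mathcal L'/\Z b\cong\Z^m$ acts by rotations in $\vartheta$ combined with a lattice of translations in $s$. This action extends to a free, properly discontinuous, isometric action on $(D\times\R^m,g_{\rm rot})$. Replace $\{t>t_0\}$ by the quotient of $\{r<r_0\}$. The resulting manifold is closed.
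\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Let $M_i$ be given by Lemma \ref{closed} for a sequence $\delta_i\to0$. Each $M_i$ has negative definite Schouten tensor, and Theorem \ref{extremal} applies to it with the constant $C_0$ of Proposition \ref{local}. Let $w_i^\pm$ be the extremal solutions on $M_i$. By Lemma \ref{lip}, along a subsequence,
\[
w_i^\pm-\log U_*\to\hat w^\pm\qquad\text{locally uniformly on }W.
\]
Since $|w_i^\pm|\le C_0$, the limits solve \eqref{LN} on $(\overline W,\hat g)$. They inherit \eqref{cp} for all $\Omega\Subset W$. By Lemma \ref{bdry} and \eqref{cp}, every solution of \eqref{LN} lies between $\hat w^-$ and $\hat w^+$. Hence $\hat w^\pm$ are invariant under the isometries of $\hat g$. In particular, they depend only on $y$ and are invariant under $\omega$.

We claim that $\hat w^+\ne\hat w^-$. Suppose instead that both equal $w=w(y)$. Then both inequalities in \eqref{cp} hold for $w$.

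First, $w$ is semiconvex near $0$. Indeed, let $\varphi(y)$ touch $w$ from above at a point near $0$. Then $D\varphi$ is bounded there, and $B[\varphi]\in\Gamma_2^+$. By Lemma \ref{restrict}, $B[\varphi]$ has positive trace on the span of any one horizontal vector and the vertical space. So \eqref{split} gives $D^2\varphi\ge-CI$. This implies that $w+C|y|^2$ is convex near $0$, see \cite{Ob}.

Let $u,v$ be as in Proposition \ref{local}. For every constant $c$, the function $v+c$ is a supersolution. So \eqref{cp} on the tube $\{|y|<\delta\}$ gives
\[
w(0)\le\max_{|y|=\delta}w-3\theta\delta\qquad\text{for all small }\delta.
\]
Therefore the subdifferential of $w$ at $0$ contains a vector $p$ with $|p|\ge3\theta$. It also contains $\omega p$ and $\omega^2p$. It follows that
\[
w(y)\ge w(0)+\tfrac32\theta|y|-C|y|^2\qquad\text{near }0.
\]
Since $u\le\theta|y|+|y|^{3/2}$, for small $\delta$ the function $\tilde u=u+w(0)+\theta\delta/4$ satisfies $\tilde u\le w$ on $\{|y|=\delta\}$. In the tube we have $\tilde u\le C_0-\log U_*(0)+1$, so $\tilde u$ is a subsolution by \eqref{Psi}. Now \eqref{cp} gives $\tilde u(0)\le w(0)$, which is false. This proves the claim.

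Pick $x_0\in W$ with $\hat w^-(x_0)<\hat w^+(x_0)$. There is a nontrivial interval that is contained in $(w_i^-(x_0),w_i^+(x_0))$ for all large $i$. For each $\beta$ in this interval, Theorem \ref{extremal}(2) gives a Lipschitz solution $w_{i,\beta}$ on $M_i$ with $w_{i,\beta}(x_0)=\beta$. This proves (1). A subsequential limit of $w_{i,\beta}-\log U_*$ solves \eqref{LN} on $(\overline W,\hat g)$ and equals $\beta-\log U_*(x_0)$ at $x_0$. This proves (2).
\end{proof}

\section{Uniqueness for \texorpdfstring{$k=2$}{k=2}}\label{s:two}
In this section $k=2$. We use the following inequality, in which the loss depends on a single entry of $X$.

\begin{lemma}\label{quad}
Let $X\in\Gamma_2^+$, let $e$ be a unit vector, and let $s\ge0$. If $Y\ge X+s(n\,e\otimes e-I)$, then
\[
f(Y)^2\ge f(X)^2-\frac{2s}{n-1}X(e,e)-s^2.
\]
\end{lemma}
\begin{proof}
The matrix $E=n\,e\otimes e-I$ is trace-free, and $|E|^2=n(n-1)$. From $2\sigma_2=\sigma_1^2-|\cdot|^2$ we get
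\[
\sigma_2(X+sE)=\sigma_2(X)+s\sigma_1(X)-nsX(e,e)-\tbinom n2s^2.
\]
We may assume that the right side of the asserted inequality is positive. Then $X+sE\in\Gamma_2^+$, and the inequality follows from $f(Y)\ge f(X+sE)$.
\end{proof}

We first show that one function cannot satisfy two incompatible inequalities. For this we find a point where it has a second order expansion. The scheme is that of Chaudhuri and Trudinger \cite{CT}, also used in \cite{SY,Wu}. The H\"older estimate in Step 2 uses the method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{interior}
Let $\psi_1>\psi_2>0$ be constants. No locally Lipschitz function $u$ satisfies both $f(B[u])\ge\psi_1$ and $f(B[u])\le\psi_2$ on a nonempty open set.
\end{lemma}
\begin{proof}
Suppose that $u$ does, and work in a small coordinate ball.

\noindent\textbf{Step 1.} On $\Gamma_2^+$ we have $|X|\le\tr X$. Hence $\langle I+a,\nabla^2u\rangle\ge-C$ for every smooth symmetric tensor $a$ with $|a|\le1/2$. By \cite{Ish}, these linear inequalities also hold in the sense of distributions. So all second derivatives of $u$ are Radon measures. Such a function has a second order expansion in the $L^1$ sense at almost every point, see the proof of \cite[Theorem 6.9]{EG}. Thus there are a point $x_0$ and a quadratic polynomial $P$ such that $h=u-P$ satisfies
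\begin{equation}\label{L1}
\int_{B_\varrho(x_0)}|h|=o(\varrho^{n+2}).
\end{equation}

\noindent\textbf{Step 2.} We claim that for $z$ near $x_0$, small $r$, and $y\in B_r(z)$,
\begin{equation}\label{holder}
|h(y)-h(z)|\le C\Bigl(r^2+\sup_{B_r(z)}|h|\Bigr)\bigl(d(y,z)/r\bigr)^{1/2}.
\end{equation}
Let $\mu=1+2r^{-2}\sup_{B_r(z)}|h|$. Let $N$ be a constant to be chosen, assume $Nr^2\le1$, and set
\[
\Phi=P(x)-P(y)+N\mu r^{3/2}d(x,y)^{1/2}+\mu\bigl(d(x,z)^2+d(y,z)^2\bigr).
\]
It suffices to show that $u(x)-u(y)\le\Phi$ on $\overline{B_r(z)}\times\overline{B_r(z)}$. Otherwise the difference has a positive maximum. By the choice of $\mu$, it is attained at interior points $x\ne y$. We apply Theorem \ref{sums}, and use \eqref{dist}, $d\le2r$ and the bound on $p,q$. For $\xi-\zeta\in\R e$, this gives
\[
\sX(\xi,\xi)-\sY(\zeta,\zeta)\le-\tfrac1{12}N\mu\langle\xi-\zeta,e\rangle^2+\tfrac12C_1\mu\bigl(|\xi|^2+|\zeta|^2\bigr),
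\]
with $C_1$ independent of $N,r,z$. Take $N=12nC_1$ and $s=C_1\mu$, and let $O=I-2e\otimes e$. The choices $(\xi,\zeta)=(e,0)$ and $\xi=O\zeta$ give
\[
\sX(e,e)\le-(n-1)s,\qquad\sY\ge O\sX O+s(n\,e\otimes e-I).
\]
Lemma \ref{quad}, applied to $O\sX O$, yields $\psi_2\ge f(\sY)\ge f(\sX)\ge\psi_1$. This contradiction proves \eqref{holder}.

\noindent\textbf{Step 3.} For small $\varrho$, let $m_\varrho$ be the maximum of $(\varrho-d(z,x_0))^n|h(z)|$ over $z\in B_\varrho(x_0)$. At a maximum point $z$, put $r=(\varrho-d(z,x_0))/2$. Then $\sup_{B_r(z)}|h|\le m_\varrho r^{-n}$. Averaging \eqref{holder} over $B_{\theta r}(z)$, with $0<\theta<1$, gives
\[
m_\varrho\le C\theta^{1/2}\bigl(\varrho^{n+2}+m_\varrho\bigr)+C\theta^{-n}\int_{B_\varrho(x_0)}|h|.
\]
By \eqref{L1}, $\limsup_{\varrho\to0}m_\varrho/\varrho^{n+2}\le2C\theta^{1/2}$ for every small $\theta$. Hence $h=o(d(\cdot,x_0)^2)$. For each $\eta>0$, the functions $P\pm\eta\,d(\cdot,x_0)^2$ therefore touch $u$ at $x_0$ from above and below. Letting $\eta\to0$, we get $\psi_1\le f(B[P](x_0))\le\psi_2$, a contradiction.
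\end{proof}

\begin{theorem}\label{strong}
Let $k=2$, and let $\psi_1>\psi_2>0$ be constants. Let $u\le v$ be locally Lipschitz on an open set $\Omega\subset M$, with $f(B[u])\ge\psi_1$ and $f(B[v])\le\psi_2$. Then $u<v$ in $\Omega$.
\end{theorem}

Doubling the variables on a manifold produces an error of order $d$ in the matrices. The proof uses a Hopf barrier to turn this error into a multiple of $n\,e\otimes e-I$. By Lemma \ref{quad}, it then remains to make $d\,X(e,e)$ small, and a penalization of the form $d\log d$ does this.

\begin{proof}
We may assume that $\Omega$ is connected. Suppose that $Z=\{u=v\}$ is not empty. By Lemma \ref{interior}, $Z\ne\Omega$. So there is a small geodesic ball $B_r(x_1)$ in $\Omega\setminus Z$ whose closure meets $Z$ in exactly one point $x_0$. Near $x_0$, the function $\rho=r-d(\cdot,x_1)$ is smooth and satisfies
\[
|\nabla\rho|=1,\qquad\rho(x_0)=0,\qquad\rho<0\text{ on }Z\setminus\{x_0\}.
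\]
Let $L\ge1$ be a Lipschitz constant of $u$ and $v$ near $x_0$, and let $C_1$ bound $2|\nabla^2\rho|$ there. Set
\[
C_2=C_1+6L+2,\qquad\tau=nC_2/2,\qquad\Lambda=4L\tau,\qquad L_1=L+\Lambda.
\]
Let $U$ be a small closed ball about $x_0$ on which $\tau|\rho|\le1/2$, and put $\beta=\rho+\tau\rho^2$. On $U$,
\begin{equation}\label{beta}
|\nabla\beta|\le2,\qquad\nabla^2\beta\ge2\tau\nabla\rho\otimes\nabla\rho-C_1I,\qquad\beta<0\text{ on }Z\setminus\{x_0\}.
\end{equation}
We will choose a large $\kappa$, then a large $K$, and finally let $\epsilon\to0$. Define
\[
\phi(d)=\frac dK\log\frac d\epsilon,\qquad\Phi(x,y)=\phi(d)-\kappa\beta(x)\,d-\Lambda\bigl(\rho(x)-\rho(y)\bigr),
\]
with $\phi(0)=0$. Let $(x,y)$ maximize $J=u(x)-v(y)-\Phi$ on $U\times U$.

\noindent\textbf{Step 1.} We locate the maximum point. On $U\times U$,
\[
\bigl|J-\bigl(u(x)-v(x)+\kappa\beta(x)d-\phi(d)\bigr)\bigr|\le L_1d.
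\]
For $b\in\R$, the maximum of $bd-\phi(d)$ over $d\ge0$ is $\phi^*(b)=\epsilon e^{Kb-1}/K$, and it is attained at $d=\epsilon e^{Kb-1}$. Testing $J$ on the pairs whose first point is $x_0$ shows that, for small $\epsilon$,
\[
0<\phi^*(-L_1)\le J(x,y)\le u(x)-v(x)+\phi^*\bigl(L_1+\kappa\beta(x)\bigr).
\]
Hence $\kappa\beta(x)\ge-2L_1$ and $v(x)-u(x)=O(\epsilon)$. Since $J(x,y)>0$, we also have $d>0$ and $\phi(d)\le(L_1+\kappa\max\beta)d$, so $d=O(\epsilon)$. Take $\kappa$ so large that $\kappa\beta<-2L_1$ on $Z\cap\partial U$. Then $x$ and $y$ are distinct interior points of $U$ for small $\epsilon$.

\noindent\textbf{Step 2.} Apply Theorem \ref{sums} with $\eta=d$. With $t=\phi'(d)-\kappa\beta(x)$, we have
\[
p=te-\kappa d\,\nabla\beta(x)-\Lambda\nabla\rho(x),\qquad q=te-\Lambda\nabla\rho(y).
\]
Since $|q|\le L$, we get $|t|\le L_1$, and the part of $\nabla\rho(y)$ orthogonal to $e$ has length at most $L/\Lambda=1/(4\tau)$. So for small $\epsilon$, \eqref{beta} gives
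\[
\nabla^2\beta(x)\ge2\tau\,e\otimes e-(C_1+1)I.
\]
In the rest of this step, the constants are independent of $\kappa,K,\epsilon$. The first derivative of $d$ along $(\xi,\xi)$ vanishes. Hence \eqref{dist} gives
\[
\nabla^2\Phi[\xi,\xi]\le-\kappa d\,\nabla^2\beta(\xi,\xi)+Cd|\xi|^2.
\]
Also $|p-q|\le2\kappa d+Cd$. The gradient terms of $\sX$ and $\sY$ differ in operator norm by at most $3L|p-q|$, and their Schouten terms differ by $O(d)$. Therefore
\[
\sY\ge\sX+\kappa d\bigl(2\tau\,e\otimes e-(C_1+1+6L)I\bigr)-C_3d\,I.
\]
Requiring also $\kappa\ge C_3$, we obtain
\begin{equation}\label{key}
\sY\ge\sX+s(n\,e\otimes e-I),\qquad s=\kappa C_2d.
\end{equation}

\noindent\textbf{Step 3.} The choice $(\xi,\zeta)=(e,0)$ in Theorem \ref{sums} gives
\[
\sX(e,e)\le\phi''(d)+O(1)=\frac1{Kd}+O(1)\qquad\text{as }\epsilon\to0.
\]
By \eqref{key} and Lemma \ref{quad},
\[
\psi_2^2\ge f(\sY)^2\ge\psi_1^2-\frac{2\kappa C_2}{(n-1)K}-O(d).
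\]
For large $K$ and small $\epsilon$, this contradicts $\psi_1>\psi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $w_1,w_2$ be viscosity solutions. They are locally Lipschitz by Lemma \ref{lip}. Suppose that $\mu=\sup(w_1-w_2)>0$. The supremum is attained at an interior point $x_0$. This is clear when $M$ is closed, and for \eqref{LN} it follows from Lemma \ref{bdry}. Choose constants with
\[
\psi e^{2w_1}>\psi_1>\psi_2>\psi e^{2w_2}\qquad\text{near }x_0.
\]
Near $x_0$, the functions $u=w_1-\mu$ and $v=w_2$ satisfy the hypotheses of Theorem \ref{strong}, but $u(x_0)=v(x_0)$. This contradiction shows that $w_1\le w_2$. By symmetry, $w_1=w_2$.
\end{proof}

\end{document}
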